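# A short proof that 5/6 is the second largest accumulation point of threefold minimal log discrepancies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Luo proved that the second largest accumulation point of the set of minimal log discrepancies of threefolds is $5/6$. We give a short proof based on Dirichlet's approximation theorem and the classical terminal lemma. The proof is effective: a minimal log discrepancy $5/6+\varepsilon$ in $(5/6,1)$ has denominator at most $10^{13}/\varepsilon$. This is sharp up to the constant.

## 1. Introduction

We work over $\mathbb C$ and use the terminology of [KM], except that $a(E,X)$ denotes the *log* discrepancy. For a normal $\mathbb Q$-Gorenstein variety $X$, let $\operatorname{mld}(X)$ be the infimum of $a(E,X)$ over all exceptional prime divisors $E$ over $X$. Put
$$\operatorname{mld}(3)=\{\operatorname{mld}(X):\dim X=3\}.$$

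Kawamata [Ka] determined the elements of this set that exceed $1$. Jiang [J] proved that there is a gap below $1$, and Liu and Xiao [LX] showed that the largest element below $1$ is $12/13$. Liu and Luo then proved the following.

**Theorem 1** ([LL]). *The second largest accumulation point of $\operatorname{mld}(3)$ is $5/6$. The set $\operatorname{mld}(3)\cap[5/6,\infty)$ satisfies the ascending chain condition.*

To my knowledge, the proof in [LL] is the only previous one. It uses Ambro's theorems on limits of toric minimal log discrepancies and on indices of toric singularities. It also requires a long case-by-case computation for five-dimensional cyclic quotients, and separate treatments of twelve families of hyperquotient singularities. It passes to subsequences and gives no explicit bound.

**What is new.** We give a proof that needs none of these ingredients and yields a stronger, effective statement.

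**Theorem 2.** *Let $0<\varepsilon<1/6$. If $5/6+\varepsilon\in\operatorname{mld}(3)$, then $5/6+\varepsilon$ is a rational number with denominator at most $10^{13}/\varepsilon$.*

The main new step is Proposition 4. For large index, it shows that the hypothesis of the terminal lemma holds exactly: a failure would force six well-separated fractions into five short intervals. After that, we need no normal forms of compound Du Val singularities, only the fact that the equation of a singular hypersurface has no linear term. The constant $10^{13}$ is not optimised.

**Credit.** The reduction in Section 2 follows Reid [R], Jiang [J] and Liu–Luo [LL]. Comparing the $n$-th and $(-n)$-th multiples of a weight for small $n$ is an idea from [LX] and [LL]. Our shift by a Dirichlet approximation is an effective substitute for the compactness arguments used for toric singularities, as in Borisov [B]. No result of [B], [J], [LX] or [LL] is used in the proofs.

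Apart from standard facts of birational geometry, stated where they are needed, we use the terminal lemma of Morrison and Stevens [MS]. We need it in the form given by Reid [R, (5.4), (5.6)], which is also recalled in [J, §2]. Here $\{t\}$ denotes the fractional part.

**Terminal lemma.** *Let $r\ge2$ and $a_1,\dots,a_4,e$ be integers. Suppose that $a_1,a_2,a_3$ are prime to $r$, that $\gcd(a_4,r)=\gcd(e,r)$, and that*
$$\sum_{i=1}^4\{ja_i/r\}-\{je/r\}=1+j/r\qquad(0<j<r).$$
*Then, after permuting the $a_i$, the tuple $(a_1,a_2,a_3,a_4;e)$ is congruent modulo $r$ to*
$$\text{(I)}\ \ (b,-b,c,-c;-1)\qquad\text{or}\qquad\text{(II)}\ \ (b,-b,1,e;e),$$
*with $b,c$ prime to $r$.*

### Theorem 2 implies Theorem 1

If $\operatorname{mld}(X)>1$, then $X$ is terminal. A terminal threefold point of index $n>1$ has a divisor of log discrepancy $1+1/n$ over it [Ka], and blowing up a general curve gives log discrepancy $2$. Hence $\operatorname{mld}(X)=1+1/n$, where $n$ is the largest index of a point of $X$. The quotients $\frac1n(1,-1,1)$ realise all these values.

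By Theorem 2, the set $\operatorname{mld}(3)\cap[5/6+\varepsilon,1)$ is finite for every $\varepsilon>0$. So $1$ is the only accumulation point above $5/6$, and the ascending chain condition holds in $[5/6,\infty)$.

It remains to see that $5/6$ is an accumulation point. As in [LL], take the isolated quotient singularity $\frac1r(2k,3k,1)$ with $r=6k+1$. For $0<j<r$, put $(s,t,v)=(\{2kj/r\},\{3kj/r\},j/r)$. Both $3s+v$ and $2t+v$ are positive integers, so
$$s+t+v\ \ge\ \frac{1-v}3+\frac{1-v}2+v\ =\ \frac56+\frac v6\ \ge\ \frac56+\frac1{6r},$$
with equality for $j=1$. By the toric formula for log discrepancies [R, §4], the minimal log discrepancy is
$$\frac56+\frac1{6r}=\frac{5k+1}{6k+1}.$$
These values decrease to $5/6$. ∎

In this example the denominator is exactly $1/(6\varepsilon)$, so Theorem 2 is sharp up to the constant.

The rest of the paper proves Theorem 2. Fix $\gamma=5/6+\varepsilon\in\operatorname{mld}(3)$ with $0<\varepsilon<1/6$. For real $t$, let $\|t\|$ be the distance from $t$ to $\mathbb Z$, and let
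$$\langle t\rangle=t+1-\lceil t\rceil$$
be the representative of $t$ modulo $\mathbb Z$ in $(0,1]$.

## 2. Reduction to weights

Choose a quasi-projective threefold $X$ with $\operatorname{mld}(X)=\gamma$. It is klt, so it has finitely many exceptional divisors of log discrepancy $1$ [KM, 2.36]. There is a projective birational morphism extracting exactly these divisors [BCHM, 1.4.3], and it is crepant. We may therefore assume that no exceptional divisor over $X$ has log discrepancy $1$.

A general hyperplane section of $X$ has all log discrepancies at least $\gamma$ [KM, 5.17]. On the minimal resolution of a klt surface, an exceptional curve of self-intersection $-m$ has log discrepancy at most $2/m$. As $\gamma>2/3$, the section has only Du Val singularities. Thus $K_X$ is Cartier outside finitely many points.

Let $E$ be a divisor with $a(E,X)=\gamma$. Since $\gamma\notin\mathbb Z$, its centre is one of these points, say $x$. Let $r$ be the Cartier index of $K_X$ at $x$. Then $r\gamma\in\mathbb Z$, so **it suffices to prove $r\le10^{13}/\varepsilon$.**

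Shrink $X$ around $x$ and let $Y\to X=Y/\mu_r$ be the index one cover [KM, 5.19]. The action is free outside the unique point $0$ over $x$. The log discrepancy of an exceptional divisor over $Y$ is a positive integer. It also has the form $m\cdot a(E',X)$, where $m$ is a ramification index and $E'$ is exceptional over $X$ [KM, proof of 5.20]. It cannot equal $1$, because $a(E',X)>1/2$ and $a(E',X)\ne1$.

So $Y$ is terminal of index one. By Reid's theorem [KM, 5.38], it is smooth or has an isolated hypersurface singularity at $0$. Choosing semi-invariant generators of the maximal ideal, we write the analytic germ as
$$Y=\{f=0\}\subset\mathbb C^4,$$
where $\mu_r$ acts on $x_1,\dots,x_4,f$ with characters $a_1,\dots,a_4,e\in\mathbb Z/r$. If $Y$ is smooth, we take $f=x_4$ and $a_4=e=0$. Otherwise every monomial of $f$ has degree at least $2$.

The generator $\sigma=\operatorname{Res}(dx_1\wedge\dots\wedge dx_4/f)$ of $\omega_Y$ has character $\sum a_i-e$. If $\sigma^{\otimes m}$ is invariant, then $mK_X$ is Cartier at $x$. So this character has order $r$, and after changing the generator of $\mu_r$ we have
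$$a_1+a_2+a_3+a_4-e\equiv1\pmod r.$$
For $j\not\equiv0\pmod r$, define
$$w_i(j)=\langle ja_i/r\rangle,\qquad S(j)=\sum_{i=1}^4w_i(j)-\langle je/r\rangle .$$
Then $S(j)\equiv j/r\pmod{\mathbb Z}$.

Let $N(j)$ be the number of indices $i$ with $r\mid ja_i$. Let $N'(j)=1$ if $r\mid je$, and $N'(j)=0$ otherwise. The fixed subspace of the $j$-th group element has dimension $N(j)$ and meets $Y$ only at $0$. Hence $N(j)\le1$. If $N(j)=1$, then $f$ contains a pure power of the fixed coordinate, so $r\mid je$. Thus $N(j)\le N'(j)$, and
$$S(j)+S(-j)=3+N(j)-N'(j)\le3. \tag{1}$$

Give $x_i$ the weight $w_i(j)$, and let $d(j)$ be the least weight of a monomial of $f$. Every monomial of $f$ has positive weight congruent to $je/r$ modulo $\mathbb Z$. Therefore
$$d(j)\in\langle je/r\rangle+\mathbb Z_{\ge0}. \tag{2}$$

The next inequality is standard (compare [R, (4.6)]). We include a proof.

**Lemma 3.** *For $j\not\equiv0$ we have $\sum_iw_i(j)-d(j)\ge\gamma$. In particular, $S(j)\ge\gamma$.*

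*Proof.* Drop $j$ from the notation and put $A=\sum w_i-d$. We may assume $A<1$. Number the variables so that the weight $d$ part $f_d$ of $f$ involves one of $x_1,x_2,x_3$. Substitute
$$x_i=\tau^{w_i}y_i\quad(i\le3),\qquad x_4=\tau^{w_4}.$$
Then $f=\tau^dF(y,\tau)$, where $F$ is holomorphic near $\{\tau=0\}$ and $F(y,0)=f_d(y,1)$ is nonconstant.

Different choices of $\tau^{1/r}$ give points in the same $\mu_r$-orbit. We obtain a holomorphic map $\varphi\colon V=\{F=0\}\to X$. It sends the nonempty divisor $\{\tau=0\}$ to $x$ and is locally biholomorphic elsewhere. In particular, $V$ is reduced.

Regard $\sigma$ as a multivalued form on $X$ whose $r$-th power is single-valued. The substitution gives
$$\varphi^*\sigma=w_4\,\tau^{A-1}\operatorname{Res}(dy_1\wedge dy_2\wedge dy_3\wedge d\tau/F).$$
Let $D$ be a component of $\{\tau=0\}$ on the normalisation of $V$. The residue on the right generates $\omega_V$. It has order at most $0$ along $D$, because the conductor is effective. Since $A<1$, we get $\operatorname{ord}_D\varphi^*\sigma\le A-1$.

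Now take a log resolution of $X$ on which the fibre over $x$ is a divisor. Near a general point of $D$, the map $\varphi$ lifts to this resolution. In suitable coordinates at the image point,
$$\sigma=(\text{unit})\cdot z_1^{b_1}z_2^{b_2}z_3^{b_3}\,\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}\wedge\frac{dz_3}{z_3}.$$
Each $b_i$ is either $1$ or the log discrepancy of an exceptional divisor, so $b_i\ge\gamma$. Some $z_i$ vanishes along $D$, and the pullback of the logarithmic form has at most a simple pole. Hence $\operatorname{ord}_D\varphi^*\sigma\ge\gamma-1$, and so $A\ge\gamma$. The last assertion follows from (2). ∎

## 3. The terminal identity

**From now on suppose, for a contradiction, that $r>10^{13}/\varepsilon$.**

Put $a_5=e$. By Dirichlet's simultaneous approximation theorem, there is an integer $1\le u\le221^5$ such that $\|ua_i/r\|<1/221$ for $1\le i\le5$. Since $15\cdot221^5<10^{13}$, we have
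$$\|ua_i/r\|<\frac1{221}\quad(1\le i\le5),\qquad 0<\frac ur<\frac{\varepsilon}{15}<\frac1{90}. \tag{3}$$

**Proposition 4.** *$S(j)=1+j/r$ for all $0<j<r$.*

*Proof.* The number $S(j)$ is congruent to $j/r$, so it is not an integer. By (1), it suffices to show that $S(j)>1$ for all $0<j<r$.

Suppose not, and let $k\in(0,r)$ be least with $S(k)<1$. Write $k/r=1-\delta$. By Lemma 3, $S(k)=1-\delta$ and $0<\delta\le1/6-\varepsilon$. If $\|j/r\|>\delta$, the minimality of $k$ gives $S(j)>1$ and $S(-j)>1$. So (1) implies
$$S(j)=1+\langle j/r\rangle\qquad\text{whenever }\|j/r\|>\delta. \tag{4}$$
Put $l=k-u$ and $\delta'=\delta+u/r$. Then $l/r=1-\delta'$ and $\delta<\delta'<1/6$. We compare multiples of $k$ with multiples of $l$.

*Step 1: five primes.* Call a prime $p$ *good* if, for some integer $m\ge0$,
$$[\delta,\delta']\subset\Big(\frac m{p-1},\frac{m+1}{p+1}\Big).$$
In that case $p\delta$ and $p\delta'$ both lie in $(m+\delta,\,m+1-\delta)$. By (4),
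$$S(pk)-S(pl)=pu/r\qquad(p\text{ good}). \tag{5}$$
In contrast, $S(k)=1-\delta$ while (4) gives $S(l)=2-\delta'$. So
$$S(k)-S(l)=u/r-1. \tag{6}$$

The primes $2,3,5$ are good, with $m=0$, because $\delta'<1/6$. The four intervals in the table below cover $(0,1/6)$, and consecutive ones overlap in length at least $1/90$. By (3), one of them contains $[\delta,\delta']$. This gives two more good primes.

| interval containing $[\delta,\delta']$ | pairs $(p,m)$ |
|---|---|
| $(0,\ 1/12)$ | $(7,0),\ (11,0)$ |
| $(1/16,\ 1/9)$ | $(7,0),\ (17,1)$ |
| $(1/10,\ 1/7)$ | $(11,1),\ (13,1)$ |
| $(1/8,\ 1/6)$ | $(11,1),\ (17,2)$ |

Thus there are five good primes $p\le17$.

*Step 2: five intervals.* For $1\le i\le5$, use (3) to choose real numbers $\alpha_i\equiv ka_i/r$ and $\beta_i\equiv la_i/r$ modulo $\mathbb Z$ with $|\alpha_i-\beta_i|<1/221$. Put
$$I_i=[\min(\alpha_i,\beta_i),\ \max(\alpha_i,\beta_i)).$$
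Let $s_1=\dots=s_4=1$ and $s_5=-1$. The sum $\sum s_i(\alpha_i-\beta_i)$ is congruent to $u/r$ and has absolute value less than $5/221$, so it equals $u/r$. For $n=1$ or $n$ a good prime, the definition of $\langle\cdot\rangle$ now gives
$$S(nk)-S(nl)=\frac{nu}r-c_n,$$
where
$$c_n=\sum_{i=1}^5s_i\big(\lceil n\alpha_i\rceil-\lceil n\beta_i\rceil\big)=\sum_{i=1}^5\pm\,\#\big(I_i\cap\tfrac1n\mathbb Z\big).$$
The signs in the last sum do not depend on $n$.

By (6), $c_1=1$, so some $I_i$ contains an integer. By (5), $c_p=0\ne c_1$ for every good prime $p$. So for each such $p$, some $I_i$ contains a fraction with denominator exactly $p$.

The five intervals therefore contain six distinct fractions whose denominators are distinct elements of $\{1,2,3,5,7,11,13,17\}$. Any two of these fractions differ by at least $1/(13\cdot17)=1/221$. Each $I_i$ has length less than $1/221$, so it contains at most one of them. This is a contradiction. ∎

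## 4. Proof of Theorem 2

If $Y$ is smooth, then $X=\frac1r(a_1,a_2,a_3)$ with all three $a_i$ prime to $r$. Proposition 4 gives $\sum_{i\le3}\{ja_i/r\}>1$ for $0<j<r$. This is the Reid–Tai criterion for $X$ to be terminal at $x$ [R, (4.11)], contradicting $a(E,X)<1$. So **every monomial of $f$ has degree at least $2$.**

By Proposition 4, equality holds in (1), so $N(j)=N'(j)$ for all $j\not\equiv0$. If $\gcd(e,r)=1$, it follows that all $a_i$ are prime to $r$. Otherwise a generator of the cyclic group $\{j\in\mathbb Z/r:je=0\}$ annihilates some $a_i$, say $a_4$, and then the whole group does. The equality $N=N'$ then shows that $\gcd(a_4,r)=\gcd(e,r)$ and that $a_1,a_2,a_3$ are prime to $r$.

The same equality shows that $S(j)$ is unchanged when $\langle\cdot\rangle$ is replaced by $\{\cdot\}$. So the terminal lemma applies, and we are in case (I) or case (II).

In both cases we use the following fact:
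$$d(j)=\langle je/r\rangle\qquad\text{for }0<j\le5r/6. \tag{7}$$
Indeed, otherwise (2) and Proposition 4 would give $\sum w_i(j)-d(j)\le S(j)-1=j/r<\gamma$, contrary to Lemma 3.

### Case (I): the characters are $(b,-b,c,-c;-1)$

For $j\ge1$ put $\nu(j)=\min(\|jb/r\|,\|jc/r\|)$. If $r/6\le j<r$, then (7) gives
$$j/r=d(r-j)\ge2\nu(j).$$
The inequality $j/r\ge2\nu(j)$ is trivial for $j\ge r$, and it fails for $j=1$. Let $k$ be the largest positive integer for which it fails. Then $\delta:=k/r<1/6$.

The numbers $s=\|kb/r\|$ and $t=\|kc/r\|$ lie in $(\delta/2,1/2]$. By the maximality of $k$,
$$\min(\|ns\|,\|nt\|)=\nu(nk)\le n\delta/2\qquad(n=2,3).$$
So one of $s,t$ is within $\delta/2$ of $1/2$, and one is within $\delta/2$ of $1/3$. No single number does both, because $\delta<1/6$. Hence $\nu(k)\ge1/3-\delta/2>1/4$. By (3),
$$2\nu(k+u)>\frac12-\frac2{221}>\frac16+\frac1{90}>\frac{k+u}r .$$
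This contradicts the maximality of $k$.

### Case (II): the characters are $(b,-b,1,e;e)$

Let $0<j\le5r/6$. By (7), $f$ contains a monomial $M_j$ of weight $\langle je/r\rangle=w_4(j)$. Since $\deg M_j\ge2$, this monomial does not involve $x_4$. Therefore
$$\langle je/r\rangle\ \ge\ \deg M_j\cdot\min(\|jb/r\|,\ j/r),\qquad \deg M_j\ge2. \tag{8}$$

*Step 1: $\gcd(e,r)\ge29$, and $f$ contains a quadratic monomial in $x_1,x_2,x_3$.* Consider the set
$$B=\{j\in\mathbb Z/r:\ \|jb/r\|>1/3,\ \ \|j/r\|>1/6\}.$$
The first condition fails for at most $2r/3+1$ residues, and the second for at most $r/3+1$. By (3), both fail for the $31$ distinct residues $nu$ with $|n|\le15$. Inclusion–exclusion gives $\#B\ge29$.

Let $j\in B$. Since $B=-B$, we may assume after a change of sign that $r/2\le j<5r/6$. Applying (8) to $j$ and to $r-j$ gives
$$\langle je/r\rangle>2/3,\qquad\langle-je/r\rangle>1/3.$$
The sum exceeds $1$, so $r\mid je$. Thus every element of $B$ annihilates $e$, and $\gcd(e,r)\ge29$. Moreover, (8) gives $1>(\deg M_j)/3$, so $M_j$ is quadratic.

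*Step 2: $e\equiv0\pmod r$.* Suppose that $g=\gcd(e,r)$ is less than $r$. Consider the $g$ solutions $j\in(0,r)$ of $je\equiv g\pmod r$. For each of them, $\langle je/r\rangle=g/r\le1/2$.

As $j$ runs over these solutions, each of $jb/r$ and $j/r$ runs over $g$ equally spaced points of $\mathbb R/\mathbb Z$. So at least $g/2-1$ solutions satisfy $\|jb/r\|>1/4$, and at least $7g/12-1$ satisfy $1/4<j/r<5/6$. Since $g>24$, these two counts add up to more than $g$, and some solution satisfies both conditions. For that solution, (8) gives $\langle je/r\rangle>1/2$, a contradiction.

*Step 3: the final contradiction.* Now $f$ and $x_4$ are invariant. The squares $x_1^2,x_2^2,x_3^2$ are not invariant, since $a_1,a_2,a_3$ are prime to $r$ and $r>2$. By Step 1, after renumbering $x_1,x_2,x_3$, the series $f$ contains $x_1x_2$ but neither $x_1^2$ nor $x_2^2$. The Morse lemma with parameters $x_3,x_4$ gives
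$$f=\xi\eta+G(x_3,x_4)$$
in analytic coordinates $\xi,\eta,x_3,x_4$. Here $G\ne0$, because $Y$ is normal.

For general $\lambda\in\mathbb C$, the series $G(x_3,\lambda x_3^r)$ is nonzero. So the invariant function $h=x_4-\lambda x_3^r$ cuts out on $Y$ a Du Val singularity of type $A$. By inversion of adjunction [KM, 5.50], the pair $(Y,\operatorname{div}h)$ is plt near $0$. The function $h$ descends to $X$, and $(X,\operatorname{div}h)$ is plt near $x$ [KM, 5.20]. Since $h$ vanishes at $x$, the centre of $E$, we obtain
$$\gamma=a(E,X)>\operatorname{ord}_E h\ge1,$$
a contradiction.

Both cases are impossible, so $r\le10^{13}/\varepsilon$. This proves Theorem 2, and with it Theorem 1. ∎

## References

[BCHM] C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. **23** (2010), 405–468.

[B] A. Borisov, *Minimal discrepancies of toric singularities*, Manuscripta Math. **92** (1997), 33–45.

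[J] C. Jiang, *A gap theorem for minimal log discrepancies of noncanonical singularities in dimension three*, J. Algebraic Geom. **30** (2021), 759–800.

[Ka] Y. Kawamata, *The minimal discrepancy coefficients of terminal singularities in dimension 3*, appendix to V. V. Shokurov, *Three-dimensional log flips*, Izv. Ross. Akad. Nauk Ser. Mat. **56** (1992), 105–203.

[KM] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge Tracts in Math. **134**, Cambridge Univ. Press, 1998.

[LL] J. Liu, Y. Luo, *Second largest accumulation point of minimal log discrepancies of threefolds*, arXiv:2207.04610.

[LX] J. Liu, L. Xiao, *An optimal gap of minimal log discrepancies of threefold non-canonical singularities*, J. Pure Appl. Algebra **225** (2021), 106674.

[MS] D. R. Morrison, G. Stevens, *Terminal quotient singularities in dimensions three and four*, Proc. Amer. Math. Soc. **90** (1984), 15–20.

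[R] M. Reid, *Young person's guide to canonical singularities*, in Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. **46**, Part 1 (1987), 345–414.
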